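\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Recovery of attenuation and source density in SPECT without a non-cancellation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holman and Richardson showed that the attenuated Radon transform determines a piecewise constant attenuation $a$ and a piecewise $C^2$ source $f$ under a non-cancellation condition. Their experiments suggested that the condition is unnecessary when $f$ is piecewise constant too. We prove this for non-negative sources when the boundaries are piecewise algebraic, with arbitrary corners, and when they are disjoint closed analytic curves. We also prove global uniqueness for piecewise smooth $a$ and generic $C^k$ sources overlapping the attenuating region. Explicit examples, radial and non-radial, show that the condition cannot be dropped for all sources.
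\end{abstract}

\section{Introduction}

In Single Photon Emission Computed Tomography (SPECT) one measures the radiation leaving a body with source density $f$ and attenuation $a$. In the plane the measurement is the attenuated Radon transform
\[
R_af(x,\theta)=\int_{-\infty}^\infty f(x+t\theta)e^{-Da(x+t\theta,\theta)}\dd t,\qquad Da(x,\theta)=\int_0^\infty a(x+t\theta)\dd t .
\]
It is the outgoing value of the photon flux $u$, which solves
\begin{equation}\label{eq:transport}
\theta\cdot\nabla_x u+au=f
\end{equation}
with no incoming radiation. If $a$ is known then $f$ can be recovered \cite{ABK,Nov}. The identification problem asks whether $R_af$ determines both functions.

In general it does not, as radial pairs show \cite{Sol,Ste}. Hertle \cite{Her} and Solmon \cite{Sol} settled the corresponding question for the exponential Radon transform. Natterer \cite{Nat} studied point sources, and Bukhgeim \cite{Buk} studied attenuation which is constant on a star-shaped domain. Stefanov \cite{Ste} proved local uniqueness near generic pairs, for perturbations supported in a non-trapping set.

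The closest work is that of Holman and Richardson \cite{HR1,HR2}. The main theorem of \cite{HR2} recovers a piecewise constant (``multi-bang'') $a$ and a piecewise $C^2$ source $f$, with piecewise analytic boundaries that form no cusps with each other. It assumes that
\begin{equation}\label{eq:nc}
\Delta f-u\,\Delta a\neq0
\end{equation}
at every boundary point other than a corner. Here $\Delta$ is the jump across the boundary, and $u$ is taken in the tangent direction, with a suitable average on straight edges. This condition fails, for instance, when the source lies strictly inside the body. Numerical reconstructions in \cite{HR2} succeeded for multi-bang $a$ and $f$ even when \eqref{eq:nc} failed, and this was left unexplained. Recently Heikkil\"a, Helin, Holman, Jathar and Railo \cite{HHHJR} gave sufficient conditions for non-cancellation, uniqueness and stability for equal discs at known positions. Webber and Holman \cite{WH} treated a related cone transform with source and attenuation supported apart.

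We investigate when \eqref{eq:nc} can be removed, and prove the following.
\begin{enumerate}
\item It can be removed for multi-bang $a$ and $f\ge0$, if the boundaries are algebraic or are disjoint closed analytic curves.
\item It can be removed for generic sources, and then $a$ need only be piecewise smooth.
\item It cannot be removed for all piecewise $C^2$ sources.
\end{enumerate}
Section \ref{sec:def} contains definitions and notation. Section \ref{sec:main} states the three theorems and proves the first two. Section \ref{sec:ex} constructs the examples, and the last section describes what remains open.

\section{Definitions and Notation}\label{sec:def}

\subsection{Preliminaries}

Attenuations and sources are real, bounded and compactly supported. Functions which agree almost everywhere are identified.

\begin{defn}{\bf(Multi-bang pair)}
Suppose $f\ge0$. The pair $(a,f)$ is an \emph{algebraic multi-bang pair} if $a$ and $f$ are locally constant off the zero set of a non-zero real polynomial. It is a \emph{cornerless multi-bang pair} if they are locally constant off a finite union $\mathcal B$ of pairwise disjoint embedded closed analytic curves. We omit from $\mathcal B$ any curve across which neither function jumps.
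\end{defn}

Algebraic pairs may have straight edges, corners, cusps and junctions. They include all phantoms built from polygons, conics and splines.

\begin{defn}{\bf(Piecewise smooth)}
An attenuation is \emph{piecewise smooth} if it is a finite sum of terms $h\chi_\Omega$. Here $h\in C^\infty(\R^2)$, and $\Omega$ is a bounded open set whose boundary is a finite union of compact smooth embedded arcs meeting only at endpoints.
\end{defn}

This class contains $C_c^\infty(\R^2)$ and the multi-bang attenuations of \cite{HR2}.

\begin{defn}{\bf(Rough)}
A function is \emph{rough over} an open set $U$ if its wave front set contains $U\times(\R^2\setminus0)$.
\end{defn}

\subsection{Notation}

Put $\theta=(\cos\omega,\sin\omega)$ and $\theta_\perp=(-\sin\omega,\cos\omega)$. The directed line with coordinates $(p,\omega)$ is $t\mapsto p\theta_\perp+t\theta$. The words \emph{before} and \emph{after} refer to the order of $t$. When two pairs are compared we write $b=a_1-a_2$. Note that
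\begin{equation}\label{eq:riesz}
Db(x,\theta)+Db(x,-\theta)=R_0b(x,\theta),\qquad \int_0^{2\pi}Db(x,\theta)\dd\omega=\big(b*|\cdot|^{-1}\big)(x).
\end{equation}

A \emph{medium} is a pair of constants $M=(\alpha,\varphi)$, the values of attenuation and source. Passage through a length $z\in\R$ of $M$ changes the flux $v$ to
\[
\Phi_M(z)v=v+(\varphi-\alpha v)E(\alpha,z),\qquad E(\alpha,z)=\int_0^ze^{-\alpha r}\dd r .
\]
The maps $\Phi_M(z)$ form a one-parameter group of affine maps, with slopes $e^{-\alpha z}$.

\section{Main Theorems}\label{sec:main}

\begin{theorem}\label{thm1}
Let $(a_1,f_1)$ and $(a_2,f_2)$ be multi-bang pairs, both algebraic or both cornerless, with $f_1\ne0$. If $R_{a_1}f_1=R_{a_2}f_2$, then $a_1=a_2$ and $f_1=f_2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $a_1,a_2$ be piecewise smooth, and let $f_1,f_2$ be bounded with compact support. Suppose that $f_1$ is rough over a non-empty open set on which $a_1$ has no zeros. If $R_{a_1}f_1=R_{a_2}f_2$, then $a_1=a_2$ and $f_1=f_2$.
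\end{theorem}

\begin{theorem}\label{thm3}
Let $B_r=\{|x|<r\}$.
\begin{enumerate}
\item[(i)] Let $0<r<R$ and $0<\mu\le\pi/(2r)$. There is a source $f$ which equals $1$ on $B_R\setminus \overline{B_r}$, vanishes outside $B_R$, and is positive and analytic on $\overline{B_r}$, such that $R_{\mu\chi_{B_r}}f=R_0\chi_{B_R}$.
\item[(ii)] There are multi-bang $a_1\neq a_2$ and non-negative piecewise smooth $f_1,f_2$, all with circular boundaries and none of them radial, such that $R_{a_1}f_1=R_{a_2}f_2\neq0$.
\end{enumerate}
\end{theorem}

The proofs are in subsections \ref{sec:alg} and \ref{sec:det} for Theorem \ref{thm1}, subsection \ref{sec:rough} for Theorem \ref{thm2}, and section \ref{sec:ex} for Theorem \ref{thm3}.

\begin{remark}
Theorem \ref{thm1} assumes nothing about the values taken or the relative position of the supports. It covers both cancelling phantoms of \cite{HR2}. It also gives uniqueness in the model of \cite{HHHJR} with unknown positions and radii, provided one rod emits. By Theorem \ref{thm3}(i), it is not enough for just one of the two sources to be multi-bang.
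\end{remark}

\begin{remark}
Lemma \ref{lem:generic} shows that a generic $C^k$ function is rough. So fix any multi-bang $a$, and any partition for $f$ with a piece overlapping a region where $a\neq0$. For a generic choice of the $C^2$ function on that piece, the data distinguish $(a,f)$ from every other pair in the class of \cite{HR2}, whether or not either pair satisfies \eqref{eq:nc}. Our theorems do not contain that of \cite{HR2}, which also covers some non-generic sources that are not multi-bang.
\end{remark}

\subsection{Two linear results}

\begin{lemma}\label{lem:ucp}
If $b$ is bounded with compact support, and both $b$ and $b*|\cdot|^{-1}$ are constant on a disc, then $b=0$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{IM}, a compactly supported distribution $h$ is zero if $h$ and $h*|\cdot|^{-1}$ vanish on a common non-empty open set. Apply this to $\partial_1b$ and $\partial_2b$.
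\end{proof}

Injectivity for known attenuation is usually stated for continuous $a$. We check that the integrating factor argument of Salo and Uhlmann \cite{SU} works for bounded real $a$.

\begin{lemma}\label{lem:inj}
If $R_af=0$, then $f=0$.
\end{lemma}
\begin{proof}
The flux $u$ is bounded and vanishes for large $|x|$. Write $X=\theta\cdot\nabla_x=e^{i\omega}\partial+e^{-i\omega}\bar\partial$, and let subscripts denote Fourier coefficients in $\omega$. The function $d=\frac12(Da(x,-\theta)-Da(x,\theta))$ is real, bounded and odd in $\theta$. It satisfies $Xd=a$, and in complex notation $d_1=a*(2\pi z)^{-1}$. Hence $w=2\sum_{n>0}d_ne^{in\omega}$ satisfies $Xw=2\bar\partial d_1=a$ and $\operatorname{Re}w=d$. So $e^{\pm w}$ are bounded and have no negative modes.

Now $v=e^wu$ lies in $L^2$, and $Xv=e^wf$ has no negative modes. Thus $\partial v_{n-1}+\bar\partial v_{n+1}=0$ for $n<0$, and Plancherel's theorem gives $\|v_{n-1}\|=\|v_{n+1}\|$. Square summability forces $v_n=0$ for $n\le0$. The real function $u=e^{-w}v$ then has only positive modes, so $u=0$ and $f=0$.
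\end{proof}

\subsection{Algebraic boundaries}\label{sec:alg}

We show that equality of the data survives when both attenuations are multiplied by a parameter. Fix an algebraic curve containing the boundaries of both pairs. Almost every line $y=kx+q$ has a neighbourhood in which the real intersections with this curve have distinct abscissae $x_i(k,q)$, which are analytic and algebraic. In such a neighbourhood, call a function a \emph{length} if it has the form $\sqrt{1+k^2}\sum c_ix_i$ with constant $c_i$.

\begin{lemma}\label{lem:length}
A constant length is zero.
\end{lemma}
\begin{proof}
Suppose $\sum c_ix_i=\kappa(1+k^2)^{-1/2}$. Fix $k$, not the slope of a point at infinity of the curve, and continue the identity in $q$ to a neighbourhood of $\infty$. Each $x_i$ then belongs to one of the finitely many places of the curve at infinity. Parametrise this place by meromorphic germs $(X(z),Y(z))$ at $z=0$. If $q=Y-kX$ has a pole of order $N$, the constant term in the Puiseux expansion of $x_i$ at $q=\infty$ is
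\[
-\frac1N\operatorname*{Res}_{z=0}\;X\,\frac{Y'-kX'}{Y-kX}.
\]
For each place this is a rational function of $k$. Some assignment of places to the $x_i$ occurs for infinitely many $k$. So $\kappa(1+k^2)^{-1/2}$ agrees with a rational function at infinitely many points. Since $1+k^2$ is not a square, $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for algebraic pairs]
We use a classical fact: if algebraic functions $\lambda_j$ have non-constant differences, then the $e^{\lambda_j}$ are linearly independent over the algebraic functions. To see this, restrict to a generic line and divide a shortest relation by its first term, so that it reads $1+\sum P_je^{\nu_j}=0$ with $\nu_j$ non-constant. Differentiation gives a shorter relation, so $\mathrm d\nu_j=-\mathrm dP_j/P_j$. This is impossible on a compact Riemann surface, where the left side has a multiple pole and the right side has only simple poles.

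Fix either orientation of the lines and let $\tau\neq0$. Integrating between consecutive intersections gives
\begin{equation}\label{eq:expo}
R_{\tau a_1}f_1-R_{\tau a_2}f_2=\sum_j\Big(\frac{c_j}{\tau}+\ell_j\Big)e^{-\tau\lambda_j}.
\end{equation}
Here the $\lambda_j$ are distinct lengths, the constants $c_j$ come from intervals of non-zero attenuation, and the lengths $\ell_j$ come from intervals of zero attenuation. None of them depends on $\tau$.

By Lemma \ref{lem:length} the differences of the $\lambda_j$ are non-constant. Since \eqref{eq:expo} vanishes for $\tau=1$, we get $c_j+\ell_j=0$. Lemma \ref{lem:length} then gives $c_j=\ell_j=0$. Hence $R_{\tau a_1}f_1=R_{\tau a_2}f_2$ for all $\tau$, on almost every directed line.

Setting $\tau=0$ gives $f_1=f_2=:f$. Differentiating at $\tau=0$ gives $\int f\,Db\dd t=0$ on almost every directed line. Adding the two orientations and using \eqref{eq:riesz}, we obtain $R_0f\cdot R_0b=0$. Choose a disc on which $f>0$ and $b$ is constant. As $f\geq0$, we have $R_0b=0$ on almost every line meeting the disc. So $b*|\cdot|^{-1}$ vanishes there, and $b=0$ by Lemma \ref{lem:ucp}.
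\end{proof}

\subsection{Behaviour at tangent lines}\label{sec:tan}

In this subsection and the next, both pairs are cornerless, and $\mathcal C$ is the family of all their boundary curves. A line is a \emph{simple tangent} if
\begin{itemize}
\item it is tangent to exactly one curve of $\mathcal C$, at exactly one point;
\item the curvature at that point is non-zero;
\item it contains no intersection point of two distinct curves of $\mathcal C$.
\end{itemize}
Other tangent lines are \emph{exceptional}. There are only finitely many of them. Indeed, by analyticity there are finitely many points of zero curvature and intersection points, each point lies on finitely many tangents, and distinct arcs have distinct families of tangents.

A \emph{crossing} is a function $t(p,\omega)$ giving a transversal intersection with a curve of $\mathcal C$. It is analytic. The point $p\theta_\perp+t\theta$ moves along a curve, so its Jacobian vanishes. This is the equation
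\begin{equation}\label{eq:burgers}
t_\omega=t\,t_p+p ,
\end{equation}
a form of the shock wave equation which goes back to Darboux; see \cite{DH}.

A crossing can be continued along a path of lines until it becomes a tangency. We then say that it \emph{folds}. Near a simple tangent, the tangent lines form an analytic graph $p=p_*(\omega)$, with point of contact $t=-p_*'(\omega)$. On one side of this graph there are two folding crossings
\[
t_\pm=m\pm\sqrt\sigma ,
\]
where $m$ and $\sigma$ are analytic across the graph and $\sigma$ vanishes simply on it. With $s=|p-p_*|$, both crossings are analytic in $(\sqrt s,\omega)$. Changing the sign of $\sqrt s$ exchanges them and fixes every other crossing. We call a function \emph{regular} at the tangent if its expansion contains only integer powers of $s$.

Call $F(t_-,t_+)$ \emph{admissible} if it is symmetric and real analytic on $\R^2$, both its partial derivatives vanish nowhere, and
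\begin{equation}\label{eq:adm}
F=c+e^{\gamma m}V(\sigma)\qquad\text{or}\qquad F=\gamma m+V(\sigma),
\end{equation}
with real constants $c$ and $\gamma\ne0$, and $V$ meromorphic on $\mathbb C$.

For media $M=(\alpha,\varphi)$ and $M'=(\alpha',\varphi')$, put
\begin{equation}\label{eq:G}
G_{M,M'}=\Phi_M(-t_+)\,\Phi_{M'}(t_+-t_-)\,\Phi_M(t_-).
\end{equation}
If the flux before a chord of $M'$ is $\Phi_M(t)W$, then the flux after it is $\Phi_M(t)G_{M,M'}W$. The map $G_{M,M'}$ is affine with slope $e^{(\alpha-\alpha')(t_+-t_-)}$. Exchanging $t_+$ and $t_-$ replaces it by its inverse.

\begin{lemma}\label{lem:chord}
Let $M\ne M'$ and $t_+\neq t_-$. If $\alpha=\alpha'$, then $G_{M,M'}$ has no fixed point. If $\alpha\ne\alpha'$, the following hold.
\begin{enumerate}
\item[(i)] The function $\rho(z)=E(\alpha',z)/E(\alpha,z)$ is positive and analytic on $\R$, and $\rho'$ has no real zero.
\item[(ii)] $G_{M,M'}$ has a unique fixed point $F(t_-,t_+)$, and $F$ is constant or admissible.
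\end{enumerate}
\end{lemma}
\begin{proof}
With $z=t_+-t_-$ and $v=\Phi_M(t_-)W$, the equation $G_{M,M'}W=W$ reads
\begin{equation}\label{eq:fixed}
(\varphi'-\alpha'v)E(\alpha',z)=(\varphi-\alpha v)E(\alpha,z).
\end{equation}
If $\alpha=\alpha'$ this forces $M=M'$. Suppose $\alpha\neq\alpha'$. For $z\ne0$ we have
\[
\frac{\rho'}{\rho}=\frac1{E(-\alpha',z)}-\frac1{E(-\alpha,z)}\neq0,
\]
since $E(\cdot,z)$ is strictly monotone. Also $\rho(0)=1$ and $\rho'(0)=(\alpha-\alpha')/2$. This proves (i).

Equation \eqref{eq:fixed} gives $v=U(z)$, where $U=(\varphi-\varphi'\rho)/(\alpha-\alpha'\rho)$. The denominator has no real zero, because $\alpha E(\alpha,z)=1-e^{-\alpha z}$. So $F=\Phi_M(-t_-)U(t_+-t_-)$ is analytic on $\R^2$. It is symmetric, since a map and its inverse have the same fixed points.

If $\alpha'\varphi=\alpha\varphi'$, then $(\varphi,\varphi')=c(\alpha,\alpha')$ for some $c$, and $F=c$. Otherwise $U'\ne0$ by (i), so $\partial F/\partial t_+=e^{\alpha t_-}U'\neq0$. By symmetry the other partial derivative is non-zero too. Finally, $F$ has the first form in \eqref{eq:adm} with $c=\varphi/\alpha$ and $\gamma=\alpha$ if $\alpha\ne0$. It has the second form with $\gamma=-\varphi$ if $\alpha=0$.
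\end{proof}

The next lemma is the main step. A relation which holds for both orientations of a tangent line lets us continue $t_\pm$, possibly through complex values, until some other crossing folds.

\begin{lemma}\label{lem:cont}
Let $L_0$ be a simple tangent with folding crossings $t_\pm$. Let $T^+$ and $T^-$ be disjoint sets of other crossings of $L_0$, not both empty. Let $W^\pm$ be an entire function of the crossings in $T^\pm$, real for real arguments. Suppose that near $L_0$
\begin{equation}\label{eq:two}
W^+=F(t_-,t_+),\qquad W^-=F(-t_-,-t_+),
\end{equation}
with $F$ admissible. Then the crossings in $T=T^+\cup T^-$ can be continued to a simple tangent at which one of them folds, but both $W^+$ and $W^-$ are regular.
\end{lemma}
\begin{proof}
Let $p=p_0(\omega)$ describe the tangents near $L_0$. Choose a nearby direction shared by no exceptional line, and increase $p$. Distant lines miss all the curves, so some element of $T$ eventually folds. For $\omega$ in a small interval $I$, the first such fold occurs on an analytic graph $p=p_1(\omega)$ of simple tangents. The functions $W^\pm$ are analytic on the strip $S=\{p_0\le p<p_1\}$, and analytic in $\sqrt{p_1-p}$ at its end. We replace $I$ by a subinterval whenever convenient.

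\emph{Step 1: $m$ and $\sigma$ continue to the end of the strip.} Equation \eqref{eq:burgers} for $t_\pm$ is equivalent to
\begin{equation}\label{eq:sys}
\sigma_p=2(m_\omega-mm_p-p),\qquad \sigma_\omega=m\sigma_p+2\sigma m_p .
\end{equation}
By \eqref{eq:adm} and \eqref{eq:two}, near $L_0$ we have $e^{2\gamma m}=Z$. Here $Z=(W^+-c)/(W^--c)$ or $Z=e^{W^+-W^-}$, according to the form of $F$. By the Weierstrass preparation theorem, the zeros and poles of $Z$ in $\overline S$ lie on finitely many disjoint analytic graphs over $I$, with constant orders. Continue $m$ as $(2\gamma)^{-1}\log|Z|$, and continue $\sigma$ by integrating the first equation in \eqref{eq:sys}. Both equations persist for as long as $m$ is analytic.

Let $p=p_*(\omega)$ be one of these graphs, or the end of the strip, and suppose $m$ is analytic up to it. Use the coordinates $s=p_*-p$ and $\omega$. Then $m=\kappa\log s+m_0$, with $\kappa$ constant and $m_0$ analytic in $(\sqrt s,\omega)$. Put $n=m+p_*'$ and $h=n^2+\sigma$. The system \eqref{eq:sys} becomes
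\[
h_s=2(p-m_\omega),\qquad (4n^2-2h)\,n_s=h_\omega-2nn_\omega+nh_s .
\]
The first equation shows that $h$ is analytic in $(\sqrt s,\omega)$, with $h_s$ bounded. So the right side of the second equation is $O(|\log s|)$. If $\kappa\ne0$, its left side is asymptotic to $4\kappa^3s^{-1}\log^2s$. Therefore $\kappa=0$.

It follows that $m$ and $\sigma$ are analytic on all of $S$, and analytic in $(\sqrt s,\omega)$ at its end, where now $s=p_1-p$. The identities \eqref{eq:two} persist, as identities of meromorphic functions of $m$ and $\sigma$.

\emph{Step 2: the end of the strip.} Let $t',t''$ be the two crossings which fold there. The roots $\tau_1,\tau_2$ of $(\tau-m)^2=\sigma$ are convergent series in $s^{1/4}$, whose coefficients are complex-valued analytic functions of $\omega$. Each root solves \eqref{eq:burgers}, which now reads
\[
(\tau+p_1')\,\tau_s=p-\tau_\omega .
\]
We claim that each root is regular or equals $t'$ or $t''$.

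Suppose first that $\tau+p_1'$ is not identically zero on $s=0$. If $s^\nu$ were the lowest non-integer power in $\tau$, then $s^{\nu-1}$ would occur on the left side and not on the right. So $\tau$ is regular.

Otherwise, consider the holomorphic map $(s^{1/4},\omega)\mapsto p\theta_\perp+\tau\theta$. Its Jacobian vanishes by \eqref{eq:burgers}. On $s=0$ it is a regular parametrisation of the points of contact. It therefore has constant rank one, and its image lies in the complexification of the curve being touched. Hence $\tau$ is $t'$ or $t''$, which proves the claim.

If both roots are regular, then so are $W^\pm$, and we are done. Suppose instead that $\tau_1=t''$. No $t\in T$ can be a root. Otherwise $(t-m)^2=\sigma$ would hold throughout $S$, and this is false on $p=p_0$. So $t''\notin T$ and $t'\in T$. The root $\tau_2$ is therefore not $t'$. It is not $t''$, because $\sigma\not\equiv0$. So $\tau_2$ is regular, and it is real because $\tau_2=2m-t''$.

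Only one of $T^\pm$ contains $t'$, so one of $W^\pm$ is regular. Since $F$ is admissible, the corresponding identity in \eqref{eq:two} can be solved for $\tau_1$ by the implicit function theorem. This makes $t''$ regular, which is a contradiction.
\end{proof}

Now fix one of the pairs, with boundary $\mathcal B$. Each curve of $\mathcal B$ separates two definite media. A \emph{chain} of length $n$ consists of crossings $t_1<\dots<t_n$ of $\mathcal B$ and media $M_0,\dots,M_n$. We require that $M_0$ has zero source, and that $M_{i-1}$ and $M_i$ are the media on the two sides of the curve of $t_i$, in either order. Its \emph{values} are
\[
W_0=0,\qquad W_i=\Phi_{M_i}(-t_i)\,\Phi_{M_{i-1}}(t_i)\,W_{i-1}.
\]
If the chain lists all the crossings and media met along part of a line, starting from zero flux, then the flux after $t_n$ is $\Phi_{M_n}(t)W_n$. In general a chain may omit crossings. It can be continued until one of its crossings folds, and its order is preserved because the curves of $\mathcal B$ are disjoint.

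\begin{defn}{\bf(Complete cancellation)}\label{def:cc}
Let $L_0$ be a simple tangent touching $\Gamma\subset\mathcal B$ at $P$. Consider a chain of length $n\geq0$ whose crossings come before $P$, with $M_n$ the medium on one side of $\Gamma$. Let $M_{n+1}$ be the medium on the other side. This is a \emph{complete cancellation} if $M_1$ has non-zero source and
\[
G_{M_n,M_{n+1}}W_n=W_n
\]
on all lines near $L_0$ which cut $\Gamma$ near $P$.
\end{defn}

To leading order in the length of the chord, this equation is the failure of \eqref{eq:nc}. That failure can occur along a whole curve \cite{HR2}. Cancellation to all orders cannot.

\begin{lemma}\label{lem:nocancel}
A cornerless multi-bang pair has no complete cancellation.
\end{lemma}
\begin{proof}
Take one of minimal length $n$. If $n=0$, then $v=0$ and $\varphi=0$ in \eqref{eq:fixed}, which forces $\varphi'=0$. This is excluded, so $n\ge1$. By Lemma \ref{lem:chord},
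\begin{equation}\label{eq:rel}
W_n=F(t_-,t_+),
\end{equation}
with $F$ constant or admissible. We first show that minimality has the following consequence.

\begin{itemize}
\item[$(*)$] If the chain is continued to a simple tangent where one of its crossings folds, then $W_n$ is not regular there.
\end{itemize}

Suppose $W_n$ is regular. Let $t_j$ be the first folding crossing in the chain, and let $t'$ be the crossing with which it merges. Put $G=G_{M_{j-1},M_j}$, formed with $t_j$ and $t'$ in place of $t_-$ and $t_+$. The value $W_{j-1}$ is regular. The steps of the chain after the fold are invertible affine maps with regular coefficients.

If $t'$ is not in the chain, then $W_j$ is regular, and so unchanged when $t_j$ is replaced by $t'$. This rearranges to $GW_{j-1}=W_{j-1}$. If $t'$ is in the chain, then $t'=t_{j+1}$ and $M_{j+1}=M_{j-1}$. So $W_{j+1}=GW_{j-1}$ is regular, which gives $GW_{j-1}=G^{-1}W_{j-1}$. As $G$ is increasing, again $GW_{j-1}=W_{j-1}$. In both cases we have a complete cancellation of length $j-1<n$. This proves $(*)$.

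If $F$ is constant, choose a nearby direction shared by no exceptional line, and translate until a crossing of the chain folds. The constant $W_n$ is regular there, contrary to $(*)$. So $F$ is admissible.

We next obtain the same relation for the opposite orientation. Move $L_0$ slightly, so that $P$ lies on no exceptional line. Rotate the line about $P$ through an angle $\pi$, in the sense for which the second crossing near $P$ comes after $P$. On these lines $t_-$ is the crossing at $P$. The order $t_1<\dots<t_n<t_-<t_+$ and the identity \eqref{eq:rel} persist for as long as none of these crossings folds.

Consider an angle strictly between $0$ and $\pi$. Then $t_-$ does not fold, and at most one point of the line is a tangency. If a crossing of the chain folds, then $t_\pm$ are regular. So $W_n$ is regular, contrary to $(*)$. If $t_+$ folds, then $W_n$ and $t_-$ are regular, and \eqref{eq:rel} makes $t_+$ regular. This is also impossible.

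We therefore reach the reverse of $L_0$, where $t_-$ folds at $P$. It merges with a crossing which comes after $P$ on the rotating lines. So no crossing of the chain folds, and $W_n$ is regular. If $t_+$ were regular, \eqref{eq:rel} would make $t_-$ regular. Hence $t_+$ is the other folding crossing, and we have a complete cancellation of length $n$ on the reverse of $L_0$, with the same $F$.

Reversing a line replaces $t$ by $-t$, and our two chains lie on opposite sides of $P$. Their final values therefore satisfy \eqref{eq:two}. Lemma \ref{lem:cont} now contradicts $(*)$ for one of the two chains.
\end{proof}

\subsection{Determination of cornerless pairs}\label{sec:det}

Suppose the two cornerless pairs have the same data, with $f_1\neq0$. Since $f_j\ge0$, the data determine which lines meet the interior of $\supp f_j$. So the two supports have the same convex hull $K$.

\begin{lemma}\label{lem:outside}
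We have $a_1=a_2$ outside $K$.
\end{lemma}
\begin{proof}
Every point outside $K$ lies on a supporting line of $K$, and all but finitely many of these are simple tangents. It suffices to show that $b=0$ along such a simple tangent $L_0$.

The line $L_0$ meets $K$ at one point $P$, on a curve belonging to both pairs. Let $(\alpha_j,0)$ and $(\alpha_j',\varphi_j')$ be the media of pair $j$ outside and inside this curve near $P$, so that $\varphi_j'>0$. With $\ell=\sqrt\sigma$, on nearby lines cutting $K$,
\[
R_{a_j}f_j=\varphi_j'\,E(\alpha_j',2\ell)\,e^{\alpha_jt_+-\Lambda_j},
\]
where $\Lambda_j$ is a linear combination of the crossings after $P$. The right side is $e^{(\alpha_j-\alpha_j')\ell}$ times a non-zero odd function of $\ell$. Comparing the values at $\ell$ and $-\ell$ gives $\alpha_1-\alpha_1'=\alpha_2-\alpha_2'$. (This is an all-orders form of the jump formula in \cite[Lemma 1]{HR2}.) Thus $b$ equals a constant $\beta$ near $P$.

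Put $\Lambda^+=\Lambda_1-\Lambda_2$. This is the sum of the crossings after $P$, each weighted by the decrease of $b$ across it. Define $\Lambda^-$ in the same way for the reversed line. Equality of the data gives \eqref{eq:two}, with $W^\pm=e^{-\Lambda^\pm}$ and
\[
F=\frac{\varphi_2'}{\varphi_1'}\,e^{-\beta t_+}\,\frac{E(\alpha_2',t_+-t_-)}{E(\alpha_1',t_+-t_-)}=e^{-\beta m}V(\sigma).
\]
Here $V$ is meromorphic. Let $T^\pm$ be the set of crossings which occur in $\Lambda^\pm$ with non-zero weight.

If an element of $T^\pm$ folds at a simple tangent, then $\Lambda^\pm$ is not regular there. Indeed, two merging crossings $t',t''$ traverse their curve in opposite directions, so the contribution is a non-zero multiple of $t'$, $t''$ or $t'-t''$.

If $\beta\ne0$, then $T^+$ is non-empty, and $F$ is admissible by Lemma \ref{lem:chord}(i) and symmetry. Lemma \ref{lem:cont} then gives a contradiction. So $\beta=0$, and $\Lambda^\pm$ are constant. Translating to a first fold shows that $T^\pm$ are empty. Hence $b=0$ along $L_0$.
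\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for cornerless pairs]
Suppose the pairs differ. Let $B$ be the convex hull of those curves across which $(a_1-a_2,f_1-f_2)$ jumps. The pairs agree outside $B$, and $B\subset K$ by Lemma \ref{lem:outside}.

We choose a simple tangent $L_0$ supporting $B$ at a point $P$, as follows. If $B\ne K$, then $f_1>0$ on an open set outside $B$. Choose $L_0$ to pass through this set before $P$. If $B=K$, any choice will do, and both sources are positive just inside $B$ near $P$.

Near $P$ the pairs have a common outer medium $M$ and different inner media $M_1'\ne M_2'$. On lines near $L_0$ they agree except along the short chord at $P$. The common flux before this chord is $\Phi_M(t)W$, with $W$ regular. Transport after the chord is the same invertible map for both pairs. So, with $G_j=G_{M,M_j'}$,
\[
G_1W=G_2W,\qquad G_1^{-1}W=G_2^{-1}W ,
\]
where the second identity follows from the first by exchanging $t_\pm$.

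The inner attenuations must differ, since otherwise the first identity would force $M_1'=M_2'$. So the slopes $k_j$ of $G_j$ differ. But
\[
G_jW-W=k_j\,(W-G_j^{-1}W),\qquad j=1,2,
\]
and it follows that $G_1W=G_2W=W$.

Choose $j$ with $M_j'\neq M$. Take the crossings and media of pair $j$ before $P$, starting where the source first becomes non-zero. If $B=K$, this chain has length zero. In either case it is a complete cancellation, contrary to Lemma \ref{lem:nocancel}.
\end{proof}

\subsection{Rough sources}\label{sec:rough}

The principal symbol in the next proof is essentially the determinant found by Stefanov \cite{Ste}. Roughness makes it vanish identically, and the next term of the symbol then determines the attenuation.

\begin{proof}[Proof of Theorem \ref{thm2}]
Shrink the given open set to a disc $U$ whose closure meets none of the boundary arcs of $a_1$ and $a_2$. Call a line \emph{good} if it is transversal to all these arcs and avoids their endpoints. By Sard's theorem the good lines form an open set of full measure.

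Fix $x_0\in U$ and a good line through $x_0$, with direction $\omega_0$. Let $\chi(p,\omega)$ be a smooth cutoff supported in the good lines and equal to $1$ near this line. For $\xi=|\xi|\theta_\perp$ put
\[
w_j^\pm(y,\xi)=\chi(y\cdot\theta_\perp,\omega)\,e^{-Da_j(y,\pm\theta)},
\]
cut off near $\xi=0$, and define
\[
A_j^\pm h(x)=(2\pi)^{-2}\iint e^{i(x-y)\cdot\xi}\,w_j^\pm(y,\xi)\,h(y)\dd y\dd\xi .
\]
For $h=f_j$, the $y$ integral is the Fourier transform in $p$ of $\chi$ times the data in direction $\pm\theta$. Hence $A_1^\pm f_1=A_2^\pm f_2$.

For $y$ off the arcs, each intersection of a good line through $y$ with an arc depends smoothly on $\omega$ and stays on one side of $y$. So $w_j^\pm$ satisfies the symbol estimates in $\xi$, locally uniformly in $y$. Integration by parts in $\xi$ shows that the part of $f_j$ supported away from $x_0$ contributes a function which is smooth near $x_0$. For $y\in U$ the amplitudes are smooth in all variables. Near $(x_0,\theta_\perp(\omega_0))$ we may therefore treat the $A_j^\pm$ as elliptic classical pseudodifferential operators of order zero.

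Let $Q^\pm$ be $A_1^\pm$ followed by a microlocal parametrix of $A_2^\pm$. Then $Q^\pm f_1-f_2$ is microlocally smooth, and so is $(Q^+-Q^-)f_1$. Every covector in question belongs to the wave front set of $f_1$. By elliptic regularity, the homogeneous terms of the symbol of $Q^+-Q^-$ must vanish one after another.

For amplitudes depending on $(y,\xi)$, composition is given by $wq+i\nabla_yw\cdot\nabla_\xi q+\cdots$. On functions of degree zero we have $\nabla_\xi=-|\xi|^{-1}\theta\,\partial_\omega$. Also $\theta\cdot\nabla_y\log w_2^\pm=\pm a_2$ where $\chi=1$. The first two terms of the symbol of $Q^\pm$ are therefore
\[
q_0^\pm=e^{-Db(y,\pm\theta)},\qquad q_{-1}^\pm=\pm\, i\,a_2(y)\,|\xi|^{-1}\,\partial_\omega q_0^\pm .
\]
The equality $q_0^+=q_0^-$ gives $Db(y,\theta)=Db(y,-\theta)$. Applying $\theta\cdot\nabla_y$ gives $b=0$ near $x_0$, so that $a_2=a_1\neq0$ there. The equality $q^+_{-1}=q^-_{-1}$ now gives $\partial_\omega Db=0$. Differentiating $\theta\cdot\nabla_yDb=0$ in $\omega$, we find $\nabla_yDb=0$.

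Thus $b=0$ on $U$, and $\nabla_yDb=0$ almost everywhere on $U\times\mathbb S^1$. The distribution $\nabla b$ is a bounded function plus a bounded density on the arcs. For all but countably many $\theta$, the points of the arcs with tangent parallel to $\theta$ have zero length. For those $\theta$, the distributional gradient $\nabla_yDb(\cdot,\theta)=D(\nabla b)(\cdot,\theta)$ is an absolutely continuous measure. So $Db(\cdot,\theta)$ is constant on $U$ for almost every $\theta$.

By \eqref{eq:riesz} and Lemma \ref{lem:ucp} we conclude that $b=0$. Lemma \ref{lem:inj} then gives $f_1=f_2$.
\end{proof}

\begin{lemma}\label{lem:generic}
For each integer $k\geq0$, the functions which are rough over $\R^2$ form a residual subset of the Banach space $C^k_b(\R^2)$.
\end{lemma}
\begin{proof}
Choose countably many operators $\Psi$ of order zero with compactly supported kernels, each elliptic somewhere, such that every open conic set contains the microsupport of one of them. A function which is not rough lies in one of the closed, convex, symmetric sets $\{h:\|\Psi h\|_{H^{k+1}}\le N\}$, with $N\in\mathbb N$. These sets have empty interior. Indeed, if $\Psi$ is elliptic at $(x_0,\xi_0)$, then $h_\tau=\tau^{-k}\cos(\tau x\cdot\xi_0)$ stays bounded in $C_b^k$ as $\tau\to\infty$, while $\|\Psi h_\tau\|_{H^{k+1}}\to\infty$.
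\end{proof}

\section{Examples}\label{sec:ex}

Radial non-uniqueness is known \cite{Sol,Ste}. The point of the following examples is that the sources are non-negative and smooth up to their boundaries, so that they belong to the class of \cite{HR2}.

We use a classical Abel inversion. Let $k_+(v)=v^{-1/2}\cosh(\mu\sqrt v)$ and $k_-(v)=v^{-1/2}\cos(\mu\sqrt v)$. Their Laplace transforms are $\sqrt{\pi/s}\,e^{\pm\mu^2/4s}$, so $k_+*k_-=\pi$ on the half line. Suppose that $h$ is analytic, positive and non-decreasing on $[0,r^2]$, and put $g=h/2+yh'$. The equation
\begin{equation}\label{eq:abel}
\int_0^\ell \psi(\ell^2-t^2)\cosh(\mu t)\dd t=\ell\,h(\ell^2),\qquad 0\le\ell\le r,
\end{equation}
says that $\psi*k_+=2\sqrt y\,h(y)$. It is solved by
\begin{equation}\label{eq:abelsol}
\psi(y)=\frac2\pi\int_0^1\frac{g(zy)\cos\big(\mu\sqrt{y(1-z)}\big)}{\sqrt{z(1-z)}}\dd z .
\end{equation}
This function is analytic on $[0,r^2]$, and it is positive there if $0\le\mu r\le\pi/2$.

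\subsection{Radial cancelling case}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Take $f=\psi(r^2-|x|^2)$ on $B_r$. The two transforms agree for $|p|\ge r$. For $|p|<r$, put $\ell=\sqrt{r^2-p^2}$ and $H=\sqrt{R^2-r^2+\ell^2}$. Then
\[
R_{\mu\chi_{B_r}}f=(H-\ell)\big(1+e^{-2\mu\ell}\big)+2e^{-\mu\ell}\int_0^\ell\psi(\ell^2-t^2)\cosh(\mu t)\dd t .
\]
This equals $R_0\chi_{B_R}=2H$ exactly when \eqref{eq:abel} holds with
\[
h(\ell^2)=H\,\frac{\sinh\mu\ell}{\ell}+\cosh\mu\ell .
\]
This $h$ is analytic, positive and increasing, so \eqref{eq:abelsol} provides $\psi$.
\end{proof}

The boundary value is $\psi(0)=1+\mu\sqrt{R^2-r^2}$. For $r=0.5$, $R=0.8$ and $\mu=1$ it is $1.6245\ldots$, which is the cancelling value found in \cite{HR2}. Their phantom keeps this value throughout the inner disc, and by Theorem \ref{thm1} it is determined among algebraic multi-bang pairs. Continuing the same boundary value inwards by \eqref{eq:abelsol} hides the attenuation completely.

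\subsection{Non-radial case}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $a=\chi_{\{1<|x|<2\}}$. For $f$ supported in $B_1$ we have $R_af=e(p)R_0f$, where
\[
e(p)=\exp\big(\sqrt{1-p^2}-\sqrt{4-p^2}\big)
\]
is an analytic decreasing function of $p^2<1$. By \eqref{eq:abelsol} with $\mu=0$ and $r=1/2$, we have $e\,R_0\chi_{B_{1/2}}=R_0f_0$. Here $f_0$ is radial, positive and analytic on $\overline{B_{1/2}}$, and zero elsewhere.

Let $0\ne\eta\in C_c^\infty(B_{1/4})$ be radial, so that $R_0\partial_1\eta=-\sin\omega\;\partial_pR_0\eta$. The function $e\,\partial_pR_0\eta$ is odd, so it is the derivative of an even function in $C_c^\infty(-\frac14,\frac14)$. By Abel inversion, that even function is $R_0\tilde\eta$ for a radial $0\neq\tilde\eta\in C_c^\infty(B_{1/4})$. Hence
\[
f_1=\chi_{B_{1/2}}+\epsilon\,\partial_1\eta,\qquad f_2=f_0+\epsilon\,\partial_1\tilde\eta
\]
satisfy $R_af_1=R_0f_2$. For small $\epsilon>0$ both are non-negative, and neither is radial.

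Finally, let $a_2$ be the sum of the characteristic functions of two disjoint discs outside $\overline{B_2}$, and put $a_1=a+a_2$. The extra discs multiply both sets of data by the same factor.
\end{proof}

\section{Conclusion}

The non-cancellation condition of \cite{HR2} cannot be deleted from that theorem altogether. It is unnecessary for generic sources, and for multi-bang pairs which are algebraic or cornerless.

We have not proved uniqueness for all multi-bang pairs with piecewise analytic boundaries. What remains are boundaries that combine non-algebraic arcs with corners or junctions, and the comparison of an algebraic pair with a cornerless one. The obstacle is that such an arc need not continue far beyond a corner, so the folds used in subsection \ref{sec:tan} may never be reached. The remaining cases would follow, by the argument of subsection \ref{sec:alg}, if Lemma \ref{lem:length} and the linear independence of exponentials of lengths, with lengths and constants as coefficients, held for arbitrary analytic arcs.

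Our proofs give no stability estimates. We also note that $a_1-a_2$ is radial in both of our examples, and we do not know whether this is always so for non-zero, non-negative piecewise smooth sources.

\begin{thebibliography}{99}
\bibitem{ABK} \`E.~V. Arbuzov, A.~L. Bukhgeim and S.~G. Kazantsev. Two-dimensional tomography problems and the theory of $A$-analytic functions. \emph{Siberian Adv. Math.} 8 (1998), 1--20.
\bibitem{Buk} A.~L. Bukhgeim. Inverse gravimetry approach to attenuated tomography. In \emph{Tomography and Inverse Transport Theory}, Contemp. Math. 559, AMS, 2011.
\bibitem{DH} P.~Dolbeault and G.~Henkin. Cha\^{\i}nes holomorphes de bord donn\'e dans $\mathbb{CP}^n$. \emph{Bull. Soc. Math. France} 125 (1997), 383--445.
\bibitem{HHHJR} T.~Heikkil\"a, T.~Helin, S.~Holman, S.~R. Jathar and J.~Railo. Singular stability estimates for passive gamma emission tomography of spent nuclear fuel. arXiv:2610.26276.
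\bibitem{Her} A.~Hertle. The identification problem for the constantly attenuated Radon transform. \emph{Math. Z.} 197 (1988), 13--19.
\bibitem{HR1} S.~Holman and P.~Richardson. Emission tomography with a multi-bang assumption on attenuation. arXiv:2001.04190.
\bibitem{HR2} S.~Holman and P.~Richardson. Simultaneous recovery of attenuation and source density in SPECT. arXiv:2206.10208.
\bibitem{IM} J.~Ilmavirta and K.~M\"onkk\"onen. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. \emph{Inverse Problems} 36 (2020), 045014. arXiv:1909.05585.
\bibitem{Nat} F.~Natterer. The identification problem in emission computed tomography. In \emph{Mathematical Aspects of Computerized Tomography}, Springer, 1981.
\bibitem{Nov} R.~G. Novikov. An inversion formula for the attenuated X-ray transformation. \emph{Ark. Mat.} 40 (2002), 145--167.
\bibitem{SU} M.~Salo and G.~Uhlmann. The attenuated ray transform on simple surfaces. \emph{J. Differential Geom.} 88 (2011), 161--187.
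\bibitem{Sol} D.~C. Solmon. The identification problem for the exponential Radon transform. \emph{Math. Methods Appl. Sci.} 18 (1995), 687--695.
\bibitem{Ste} P.~Stefanov. The identification problem for the attenuated X-ray transform. \emph{Amer. J. Math.} 136 (2014), 1215--1247. arXiv:1105.1489.
\bibitem{WH} J.~W. Webber and S.~Holman. Microlocal analysis of a non-linear cone transform and applications to Compton camera imaging. arXiv:2608.03909.
\end{thebibliography}
\end{document}
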